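\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
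\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Quasi-neutral limit of large weak solutions]{Quasi-neutral limit of large weak solutions in a collisional plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of vanishing Debye length for a viscous ion fluid with Boltzmann electrons, in a bounded three-dimensional domain whose wall is held at a given potential. For every adiabatic exponent $\ga>3/2$ and all initial data of finite energy, we prove that global weak solutions of the Navier-Stokes-Poisson system converge along a subsequence to a global weak solution of the compressible Navier-Stokes equations with pressure $a\rho^\ga+\rho$. The data may be large and contain vacuum. No regularity of the limit, no capillarity and no compatibility with the wall potential are assumed.
\end{abstract}

\maketitle

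\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In most plasmas the Debye length is far smaller than the size of the device, and many fluid models assume from the outset that ions and electrons have equal densities. The quasi-neutral limit problem asks for a proof of this assumption. For a compressible ion fluid, the answer is well understood while the limit flow is smooth. However, the general existence theory for large three-dimensional flows provides only weak solutions. In this paper we prove the quasi-neutral limit in that class, on arbitrary time intervals. Our starting point is the way in which Duan, Liu and Zhang \cite{DLZ} used the Poisson equation in their study of weak one-dimensional shocks.

\subsection{Equations of motion}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, let $T>0$ be arbitrary, and put $Q=(0,T)\times\Omega$. We consider the Navier-Stokes-Poisson system for ions:
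\begin{equation}\label{NSP}
\left\{
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+a\na\rho^\ga=\mu\Delta u+(\mu+\nu)\na\dv u-\rho\na\phi,\\
&-\la^2\Delta\phi=\rho-e^{\phi}.
\end{aligned}\right.
\end{equation}
The unknowns are the ion density $\rho\geq0$, the ion velocity $u$ and the electric potential $\phi$. The electron density is $n=e^\phi$, and $\la\in(0,1]$ is the Debye length. The other constants are fixed and satisfy
\begin{equation}\label{par}
a>0,\qquad \ga>\tfrac32,\qquad \mu>0,\qquad 2\mu+3\nu\geq0.
\end{equation}
For a given $\phi_b\in C^2(\overline\Omega)$, the boundary conditions are
\begin{equation}\label{BC}
u=0,\qquad \phi=\phi_b\qquad\text{on }\pa\Omega.
\end{equation}
The initial data $[\rho,\rho u](0)=[\rho_0,m_0]$ satisfy
\begin{equation}\label{ID}
0\leq\rho_0\in L^\ga(\Omega),\qquad m_0=0\text{ on }\{\rho_0=0\},\qquad \frac{m_0}{\sqrt{\rho_0}}\in L^2(\Omega),
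\end{equation}
where the quotient is set to zero on the vacuum.

\subsection{Existence of weak solutions}

For $0\leq\rho\in L^\ga(\Omega)$, the method of sub- and supersolutions gives a unique solution
$$
\phi=\phi_\la[\rho]\in W^{2,\ga}(\Omega)\subset C(\overline\Omega)\cap W^{1,3}(\Omega)
$$
of the Poisson equation with boundary value $\phi_b$. It maximizes the concave functional
$$
\CJ_\la(\varphi;\rho)=\int_\Omega\Big(\rho\varphi-e^\varphi-\frac{\la^2}{2}|\na\varphi|^2\Big)
$$
over $\varphi\in\phi_b+H^1_0(\Omega)$. We denote the maximum by $\CF_\la(\rho)$, and set $\CF_0(\rho)=\int_\Omega(\rho\log\rho-\rho)$. Taking $\varphi=\phi_b$, and using $\rho\varphi-e^\varphi\leq\rho\log\rho-\rho$, one finds
\begin{equation}\label{Fbd}
-C\big(1+\|\rho\|_{L^1}\big)\leq\CF_\la(\rho)\leq\CF_0(\rho).
\end{equation}
The total energy is
$$
\CE_\la(\rho,m)=\int_\Omega\Big(\frac{|m|^2}{2\rho}+\frac{a\rho^\ga}{\ga-1}\Big)+\CF_\la(\rho).
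$$

\begin{definition}\label{def}
We call $[\rho,u,\phi]$ a weak solution of \eqref{NSP}, \eqref{BC} with data $[\rho_0,m_0]$ if the following hold.

\noindent{\rm(i)} $0\leq\rho\in C_w([0,T];L^\ga)$, $u\in L^2(0,T;H^1_0)$, $\rho u\in C_w([0,T];L^{2\ga/(\ga+1)})$, the initial data are attained, and $\phi(t)=\phi_\la[\rho(t)]$.

\noindent{\rm(ii)} Extend $[\rho,u]$ by $[\rho_0,0]$ for $t<0$ and by zero outside $\Omega$. Then
\begin{equation}\label{ren}
\pa_tb(\rho)+\dv(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\dv u\quad\text{in }\CD'((-1,T)\times\R^3)
\end{equation}
for $b(z)=z$, and for every $b\in C^1[0,\infty)$ which is constant for large $z$.

\noindent{\rm(iii)} The momentum equation holds in $\CD'(Q)$.

\noindent{\rm(iv)} For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\CE_\la(\rho,\rho u)(t)+\int_0^t\!\!\int_\Omega\big(\mu|\na u|^2+(\mu+\nu)|\dv u|^2\big)\leq\CE_\la(\rho_0,m_0).
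\end{equation}
\end{definition}

\begin{theorem}\label{thm.ex}
Assume \eqref{par} and \eqref{ID}. For each $\la\in(0,1]$, the problem \eqref{NSP}, \eqref{BC} has a weak solution with data $[\rho_0,m_0]$.
\end{theorem}

The theory of such solutions is due to Lions \cite{L}. It was extended to $\ga>3/2$ by Feireisl, Novotn\'y and Petzeltov\'a \cite{F1,FNP}; see \cite{DFPS} for the coupling with a linear Poisson equation. When $\la$ is fixed, the electric force is a compact perturbation and Theorem \ref{thm.ex} is a routine consequence of that theory. We include a proof in the Appendix, to show that our main theorem applies to all data \eqref{ID}. In one dimension and for fixed $\la$, much more is known about the dynamics. For shock profiles we refer to \cite{DLZ,KKS} and the recent works \cite{DuL,LY}.

\subsection{Formal quasi-neutral approximation}

As in \cite{DLZ}, we substitute $\rho=e^\phi-\la^2\Delta\phi$ into the force. This gives
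\begin{equation}\label{stress}
\rho\na\phi=\na n+\dv\BE,\qquad \BE=\la^2\Big(\frac12|\na\phi|^2\,\BI-\na\phi\otimes\na\phi\Big).
\end{equation}
The Maxwell stress $\BE$ satisfies $|\BE|\leq E$, where
$$
E=\la^2|\na\phi|^2.
$$
Setting $\la=0$ gives $n=\rho$ and $\BE=0$. The limit density $r$ and velocity $v$ should therefore solve
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\pa_tr+\dv(rv)=0,\\
&\pa_t(rv)+\dv(rv\otimes v)+\na(ar^\ga+r)=\mu\Delta v+(\mu+\nu)\na\dv v,\\
&v|_{\pa\Omega}=0.
\end{aligned}\right.
\end{equation}
Weak solutions of \eqref{NS} are defined as in Definition \ref{def}, with the energy $\CE_0$.

The energy bound does not justify this computation. If $\rho$ is a nonconstant periodic function of $x/\la$, then the periodic solution $\phi$ of the Poisson equation is also a function of $x/\la$. The energy density is then bounded, but both $n-\rho$ and $\BE$ are of order one. So one has to prove that the flow does not create oscillations at the Debye scale.

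\subsection{Rigorous justification of the quasi-neutral limit}

Our main result is the following.

\begin{theorem}\label{thm.main}
Assume \eqref{par} and let $\la_j\to0$. Let $[\rho_j,u_j,\phi_j]$ be any weak solutions of \eqref{NSP}, \eqref{BC} with $\la=\la_j$. Suppose that their data $[\rho_{0j},m_{0j}]$ and a pair $[\rho_0,m_0]$ satisfy \eqref{ID}, and that
\begin{equation}\label{IDconv}
\rho_{0j}\to\rho_0\ \text{ in }L^\ga(\Omega),\qquad \frac{m_{0j}}{\sqrt{\rho_{0j}}}\to\frac{m_0}{\sqrt{\rho_0}}\ \text{ in }L^2(\Omega).
\end{equation}
Then there is a weak solution $[r,v]$ of \eqref{NS} with data $[\rho_0,m_0]$ such that, along a subsequence, $u_j\rightharpoonup v$ in $L^2(0,T;H^1_0)$ and
\begin{equation}\label{conv}
\sup_{0\leq t\leq T}\Big\{\|\rho_j-r\|_{L^p(\Omega)}+\|e^{\phi_j}-r\|_{L^p(\Omega)}+\la_j\|\na\phi_j\|_{L^2(\Omega)}\Big\}\to0
\end{equation}
for every $1\leq p<\ga$.
\end{theorem}

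\begin{remark}
Condition \eqref{IDconv} holds for any data \eqref{ID} that do not depend on $\la$. No relation between $\rho_0$ and $e^{\phi_b}$ is required, so the potential may have a boundary layer of any amplitude. The theorem shows that this layer leaves no trace in \eqref{NS}.
\end{remark}

\begin{remark}
The range $\ga>3/2$ is that of the existence theorem in \cite{FNP}. We do not treat $\ga\leq3/2$, and we give no rate of convergence. A subsequence is taken because weak solutions of \eqref{NS} are not known to be unique. If \eqref{NS} has a strong solution in the class of \cite{FJN}, then weak-strong uniqueness shows that the whole sequence converges to it.
\end{remark}

The quasi-neutral limit for ions has mostly been studied for smooth flows. Cordier and Grenier \cite{CG} proved it for the Euler-Poisson system during the lifespan of a smooth limit. Boundary layers were analyzed by G\'erard-Varet, Han-Kwan and Rousset \cite{GHR}, and in the viscous case by Ju and Xu \cite{JX}. The relative entropy method, as used for instance by Han-Kwan \cite{HK}, allows weak solutions for $\la>0$ but still needs a smooth limit. Large weak solutions were treated in \cite{WJ,DM} for a fluid moving in a fixed charged background. There the density tends to a constant and the limit is incompressible.

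The closest result that we know is due to Bresch, Desjardins and Ducomet \cite{BDD}. They obtained a compressible limit, globally in time and for weak solutions in a periodic box, for a model with capillarity and density-dependent viscosity. The energy of that model controls $\na\rho$, which makes the density compact. To our knowledge the problem has remained open for the system \eqref{NSP} itself, where no derivative of $\rho$ is controlled.

\subsection{Idea of the proof of main results}

The task is to prove that $\rho_j$ converges strongly. In the method of Lions and Feireisl, this follows from an identity for the effective viscous flux and from the monotonicity of the pressure. By \eqref{stress}, the identity now contains two more terms. One is the electron pressure $n$, which is a nonlocal function of $\rho$. The other is $\BE$, which is not a scalar and enters through a singular integral. Neither term is compact, and neither has an evident sign.

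In \cite{DLZ}, an inner product of $\rho$ and $\phi$ that degenerates with the Debye length is estimated by expressing the density through the potential. The dangerous part then becomes a total derivative. We use this idea in a nonlinear form. Pairing $\rho=n-\la^2\Delta\phi$ with $\Phi'(n)$ for a convex $\Phi$ gives
\begin{equation}\label{idea}
\Phi(n)+n\Phi''(n)E\leq\Phi(\rho)+\la^2\dv\big(\Phi'(n)\na\phi\big),
\end{equation}
and the last term disappears in the limit. Thus, at almost every point $(t,x)$, the oscillation of $\rho_j$ controls both the oscillation of $n_j$ and the size of $E_j$. Expressing $\la^2\na^2\phi$ through $n-\rho$ improves this to a bound on $E^{3/2}$, which is strong enough to be paired with the singular integral. The result is Proposition \ref{prop.key}.

The potential has no uniform lower bound, and for this reason the growth rate of oscillations that we obtain is singular at the vacuum. The usual Gronwall argument is then not available. However, the rate is integrable with respect to the mass. This suffices for a logarithmic estimate on the ratio between the oscillation and the density.

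We borrow several other ideas. The inequality \eqref{idea} is a local form of a classical estimate of Brezis and Strauss \cite{BS}. The use of a concave power of the density comes from \cite{L}, and the renormalization of the limit from \cite{F1}. Absorbing a non-monotone term by a Gronwall argument goes back to \cite{F2}. Our last step is related to the logarithmic estimates of \cite{CDL}, the weights of \cite{BJ}, and the transported ratios of \cite{VWY}.

\subsection{Organization and notations}

Section \ref{sec2} contains the estimates on the Poisson equation. In Section \ref{sec3} we derive the pointwise inequality for the oscillations. Theorem \ref{thm.main} is proved in Section \ref{sec4}. The Appendix states the known results that we use and proves Theorem \ref{thm.ex}.

\medskip
\noindent{\it Notations.} Outside the Appendix, constants $C$ never depend on $\la$ or $j$, and subscripts indicate further dependence. We write $\int$ and $\iint$ for integrals over $\Omega$ and $Q$, and we put $\kappa=2\mu+\nu$. On $\R^3$ we use the operators $\CA=\na\Delta^{-1}$ and $\CR=\na\Delta^{-1}\na$. Thus $\CR[g]$ is a symmetric matrix with trace $g$, and $\CR[V]=\na\Delta^{-1}\dv V$ for a vector field $V$. The operator $\CR$ is bounded on $L^p$ for $1<p<\infty$, and $\|\CR[g]\|_{L^2}=\|g\|_{L^2}$.

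The cutoffs $\psi\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(\Omega)$ always take values in $[0,1]$. We fix a smooth, concave, nondecreasing function $\Theta$ with $\Theta(z)=z$ on $[0,1]$ and $\Theta=2$ on $[3,\infty)$, and set $\Theta_k(z)=k\Theta(z/k)$. Then
\begin{equation}\label{trunc}
0\leq\Theta_k'\leq1,\qquad 0\leq\Theta_k(z)-z\Theta_k'(z)\leq2k\mathbf 1_{\{z\geq k\}}.
\end{equation}
By dominated convergence, \eqref{ren} extends to $b(z)=z^\theta$ and $b(z)=\Theta_k(z^\theta)$ for $0<\theta\leq1/2$.

\section{Uniform estimates on the electric potential}\label{sec2}

Time plays no role in this section. We let $\rho\geq0$ with $\|\rho\|_{L^\ga}\leq N$, and $\phi=\phi_\la[\rho]$. Constants may depend on $N$.

\subsection{Bounds on the Maxwell stress}

\begin{lemma}\label{lem.glob}
One has
\begin{equation}\label{glob}
\|n\|_{L^\ga}+\int Ee^{|\phi|/2}\leq C.
\end{equation}
\end{lemma}

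\begin{proof}
Let $\Lambda=\|\phi_b\|_{L^\infty}$. The function $\beta=(n^{\ga-1}-e^{(\ga-1)\Lambda})_+$ vanishes on $\pa\Omega$. Testing the Poisson equation with it gives
$$
(\ga-1)\int_{\{\phi>\Lambda\}}n^{\ga-1}E+\int n^\ga\leq C\int n+N\|n\|_{L^\ga}^{\ga-1}.
$$
This bounds $\|n\|_{L^\ga}$. Since $\ga-1>1/2$, it also bounds the integral in \eqref{glob} over $\{\phi>\Lambda\}$. Next we test with $-(e^{-\phi/2}-e^{\Lambda/2})_+$. Because $\rho\geq0$,
$$
\frac12\int_{\{\phi<-\Lambda\}}e^{-\phi/2}E\leq\int_{\{\phi<-\Lambda\}}ne^{-\phi/2}\leq|\Omega|.
$$
Finally, testing with $\phi-\phi_b$ gives
$$
\frac12\int E\leq C+\int(\rho\phi_++n\phi_-)+\Lambda\int(\rho+n)\leq C,
$$
since $\phi_+\leq Cn^{\ga-1}$ and $n\phi_-\leq1$. This covers the region $\{|\phi|\leq\Lambda\}$.
\end{proof}

As $\ga>3/2$, we can fix $q\in(2,3)$ whose conjugate exponent satisfies $q'<\ga$.

\begin{lemma}\label{lem.loc}
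Let $c\in\R$ and $A=|\phi-c|$. For each cutoff $\chi$,
\begin{equation}\label{GN}
\int\chi^2E^{3/2}\leq3\int\chi AE^{1/2}\,\big|\CR[\chi(n-\rho)]\big|+C_{\chi,c}\la,
\end{equation}
and
\begin{equation}\label{loc}
\int\chi^2E^{3/2}+\|\chi AE^{1/2}\|_{L^q}\leq C_{\chi,c}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_*$ be the mean of $\phi$ over $\Omega$, and put $\xi=\chi(\phi-\phi_*)$. Then $\na^2\xi=\CR[\Delta\xi]$. By Poincar\'e's inequality and \eqref{glob}, both
$$
\la^2\na^2\xi-\chi\la^2\na^2\phi\quad\text{and}\quad\la^2\Delta\xi-\chi(n-\rho)
$$
have $L^2$ norm at most $C_\chi\la^2\|\na\phi\|_{L^2}\leq C_\chi\la$. Hence
\begin{equation}\label{hess}
\big\|\chi\la^2\na^2\phi-\CR[\chi(n-\rho)]\big\|_{L^2}\leq C_\chi\la.
\end{equation}
The field $\chi^2(\phi-c)|\na\phi|\na\phi$ belongs to $W^{1,1}$ and has compact support, so its divergence has integral zero. Since $|\dv(|\na\phi|\na\phi)|\leq3|\na\phi||\na^2\phi|$, multiplication by $\la^3$ gives
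$$
\int\chi^2E^{3/2}\leq3\int\chi^2AE^{1/2}|\la^2\na^2\phi|+2\la\int\chi|\na\chi|AE.
$$
By \eqref{glob}, $\int EA^m\leq C_{m,c}$ for every $m\geq0$. Together with \eqref{hess}, this proves \eqref{GN}.

Denote the left side of \eqref{GN} by $X$. It is finite because $\na\phi\in L^3$. Young's inequality gives
$$
(AE^{1/2})^q=(E^{3/2})^{q-2}\big(EA^{q/(3-q)}\big)^{3-q}\leq E^{3/2}+EA^{q/(3-q)}.
$$
As $\chi^q\leq\chi^2$, we get $\|\chi AE^{1/2}\|_{L^q}^q\leq X+C_c$. Moreover $\CR[\chi(n-\rho)]$ is bounded in $L^{q'}$. Therefore \eqref{GN} implies $X\leq C(X+C_c)^{1/q}+C_{\chi,c}$, and \eqref{loc} follows.
\end{proof}

\subsection{Comparison of the two densities}

The next lemma is the rigorous form of \eqref{idea}.

\begin{lemma}\label{lem.cvx}
Let $\Phi\in C[0,\infty)\cap C^2(0,\infty)$ be convex, with $|\Phi'(z)|\leq C_\Phi(1+|\log z|^3)$. Then
\begin{equation}\label{cvx}
\int\chi^2\big(\Phi(n)+n\Phi''(n)E\big)\leq\int\chi^2\Phi(\rho)+C_{\chi,\Phi}\la.
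\end{equation}
\end{lemma}

\begin{proof}
Multiply $\rho-n=-\la^2\Delta\phi$ by $\chi^2\Phi'(n)$ and integrate by parts:
$$
\int\chi^2(\rho-n)\Phi'(n)=\int\chi^2n\Phi''(n)E+\la^2\int\Phi'(n)\na\phi\cdot\na\chi^2.
$$
By convexity, $(\rho-n)\Phi'(n)\leq\Phi(\rho)-\Phi(n)$. The last integral contributes at most $C_{\chi,\Phi}\la\int(1+|\phi|^3)E^{1/2}$ in absolute value, and \eqref{glob} applies.
\end{proof}

Once the ion density is known to converge strongly, quasi-neutrality follows from the variational structure.

\begin{lemma}\label{lem.stat}
Let $\la_j\to0$ and $0\leq\rho_j\in L^\ga$. Suppose that $\rho_j\to r$ in $L^p(\Omega)$ for some $p>1$, and let $\phi_j=\phi_{\la_j}[\rho_j]$. Then
$$
\|e^{\phi_j}-r\|_{L^1}\to0,\qquad\la_j\|\na\phi_j\|_{L^2}\to0,\qquad\CF_{\la_j}(\rho_j)\to\CF_0(r).
$$
\end{lemma}

\begin{proof}
Let $\varphi\in\phi_b+C_c^\infty(\Omega)$. Test the Poisson equation with $\phi-\varphi$, and use the inequality $y\log(y/z)-y+z\geq(\sqrt y-\sqrt z)^2$. This gives
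\begin{equation}\label{concave}
\frac{\la^2}{2}\|\na(\phi-\varphi)\|_{L^2}^2+\|e^{\phi/2}-e^{\varphi/2}\|_{L^2}^2\leq\CF_\la(\rho)-\CJ_\la(\varphi;\rho).
\end{equation}
Along the sequence, \eqref{Fbd} bounds the right side by $\CF_0(\rho_j)-\CJ_{\la_j}(\varphi;\rho_j)$. This tends to
$$
e(\varphi)=\int(r\log r-r-r\varphi+e^\varphi)\geq\|\sqrt r-e^{\varphi/2}\|_{L^2}^2.
$$
Approximating truncations of $\log r$ boundedly and almost everywhere, we see that $\inf e(\varphi)=0$. The first two claims follow. The third follows from $\CJ_{\la_j}(\varphi;\rho_j)\leq\CF_{\la_j}(\rho_j)\leq\CF_0(\rho_j)$.
\end{proof}

\section{Oscillations of the density}\label{sec3}

From now on we work under the assumptions of Theorem \ref{thm.main}, and we pass to subsequences without changing notation.

\subsection{Reformulation}

Conservation of mass, \eqref{Fbd} and \eqref{energy} give
\begin{equation}\label{unif}
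\sup_t\|\rho_j\|_{L^\ga}+\operatorname*{ess\,sup}_t\|\sqrt{\rho_j}u_j\|_{L^2}+\|u_j\|_{L^2(0,T;H^1_0)}\leq C.
\end{equation}
Hence Lemmas \ref{lem.glob}--\ref{lem.cvx} hold uniformly in $t$ and $j$. By \eqref{stress}, the momentum equation reads
\begin{equation}\label{mom}
\begin{gathered}
\pa_t(\rho_ju_j)+\dv(\rho_ju_j\otimes u_j+\BT_j)=0,\\
\BT_j=\big(a\rho_j^\ga+n_j-(\mu+\nu)\dv u_j\big)\BI+\BE_j-\mu\na u_j.
\end{gathered}
\end{equation}
The tensor $\BT_j$ is bounded in $L^2(0,T;L^1)$, so $\rho_j$ and $\rho_ju_j$ are equicontinuous in time with values in a negative Sobolev space. Since $2\ga/(\ga+1)>6/5$, the space $L^{2\ga/(\ga+1)}(\Omega)$ embeds compactly in $H^{-1}(\Omega)$. We obtain $[r,v]$ such that
\begin{equation}\label{weak}
\begin{aligned}
&\rho_j\to r\ \text{ in }C_w([0,T];L^\ga),\qquad u_j\rightharpoonup v\ \text{ in }L^2(0,T;H^1_0),\\
&\rho_ju_j\to rv\ \text{ in }C_w([0,T];L^{2\ga/(\ga+1)})\text{ and in }C([0,T];H^{-1}),\\
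&\rho_ju_j\otimes u_j\rightharpoonup rv\otimes v\ \text{ in }L^2(0,T;L^{6\ga/(4\ga+3)}).
\end{aligned}
\end{equation}
The last exponent is larger than one.

We may also assume that $[\rho_j,n_j,E_j,\dv u_j]$ generates a Young measure on $Q$. We call its variables $[\rho,n,E,w]$ and write $\av{\cdot}$ for the average at the point $(t,x)$. We put $\cov(f,g)=\av{fg}-\av f\av g$. Then $\av\rho=r$, $\av w=\dv v$ and $\av{\rho^\ga+n^\ga+w^2}\in L^1(Q)$. By \eqref{loc}, $\av{E^{3/2}}\in L^1_{loc}(Q)$.

For $t<0$ we set $\rho=r=\rho_0$ and $w=0$. Outside $\Omega$ we set $\rho=r=w=0$. Let $b$ be one of the functions $\Theta_k(z)$, $\Theta_k(\sqrt z)$ or $\sqrt z$. By \eqref{ren}, $b(\rho_j)\to\av{b(\rho)}$ in $C_w([0,T];L^{2\ga})$. Using also \eqref{IDconv}, we find
\begin{equation}\label{renlim}
\pa_t\av{b(\rho)}+\dv\big(\av{b(\rho)}v\big)=\av{(b(\rho)-\rho b'(\rho))w}\quad\text{in }\CD'((-1,T)\times\R^3).
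\end{equation}

We measure the oscillations by
\begin{align*}
\CV&=\av{(\sqrt\rho-\sqrt r)^2},&\CW&=\av{(\rho-r)^2},\\
\CP&=\av{(\rho^\ga-r^\ga)(\sqrt\rho-\sqrt r)},&\CC&=\cov(w,\sqrt\rho).
\end{align*}
At this stage $\CW$ and $\CP$ may be infinite. All four quantities vanish where $r=0$. Moreover,
\begin{equation}\label{easy}
\CV=2\sqrt r\big(\sqrt r-\av{\sqrt\rho}\big)\leq2r,\qquad|\CC|\leq\av{w^2}^{1/2}r^{1/2}\in L^1(Q).
\end{equation}
Let $d=|\sqrt\rho-\sqrt r|$ and $M=\max\{\rho,r\}$. Then
\begin{equation}\label{elem}
d^4\leq d^2M\leq(\rho-r)^2\leq4d^2M,\qquad|\rho^\ga-r^\ga|\geq dM^{\ga-1/2}.
\end{equation}
Since $\ga-1/2>1$, we have $M\leq1+M^{\ga-1/2}$. Therefore
\begin{equation}\label{WP}
\CV^2\leq\av{d^4}\leq\CW\leq4(\CV+\CP).
\end{equation}

\subsection{Pointwise estimates}

The following inequality is the main step of the paper.

\begin{proposition}\label{prop.key}
There is a constant $C$, depending only on $a$, such that
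\begin{equation}\label{key}
\kappa\,\CC\geq\frac a{16}\CW-C\Big(1+\frac1r\Big)\CV\qquad\text{a.e.\ on }\{r>0\}.
\end{equation}
In particular, $\CW\in L^1(Q)$.
\end{proposition}

The proof uses four lemmas. The first is the effective viscous flux identity of \cite{L,FNP}, in which we keep track of the Maxwell stress. We write $b_k=\Theta_k(\sqrt\rho)$.

\begin{lemma}\label{lem.flux}
For some $\theta>0$, the sequence $\rho_j$ is bounded in $L^{\ga+\theta}_{loc}(Q)$. Moreover, there is an absolute constant $C$ such that, for all integers $k\geq1$ and a.e.\ in $Q$,
\begin{equation}\label{flux}
\big|\cov(a\rho^\ga+n-\kappa w,\,b_k)\big|\leq C\av{E^{4/3}}^{3/4}\av{|b_k-\av{b_k}|^4}^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
\noindent\underline{Step 1}. We omit the index $j$. Let $B$ be bounded and satisfy $\pa_tB+\dv(Bu)=f\in L^2$. Then
$$
\pa_t\CA[\chi B]=-\CR[\chi Bu]+\CA[Bu\cdot\na\chi+\chi f].
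$$
We test \eqref{mom} with $\psi\chi\CA[\chi B]$. As in \cite{FNP}, this is justified by mollifying $B$ in $x$. Using $\int\na(\chi u):\CR[\chi B]=\int\chi B\dv(\chi u)$, we obtain
\begin{equation}\label{ident}
\iint\psi\chi^2(a\rho^\ga+n-\kappa\dv u)B+\iint\psi\chi\,\BE:\CR[\chi B]=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\iint\psi\chi\big(\rho u\cdot\CR[\chi Bu]-\rho u\otimes u:\CR[\chi B]\big)\\
&=\iint\psi\,u\cdot\big(\chi B\,\CR[\chi\rho u]-\CR[\chi B]\,\chi\rho u\big),\\
I_2&=-\iint\chi\rho u\cdot\big(\psi'\CA[\chi B]+\psi\CA[Bu\cdot\na\chi+\chi f]\big),\\
I_3&=-\iint\psi\,(\rho u\otimes u+\BT):\big(\CA[\chi B]\otimes\na\chi\big),\\
I_4&=\mu\iint\psi\big(\chi Bu\cdot\na\chi-(u\otimes\na\chi):\CR[\chi B]\big).
\end{align*}

\noindent\underline{Step 2}. Let $\theta=\min\{1/4,\ga/3-1/2\}$ and $B=\Theta_k(\rho^\theta)$. Then $0\leq B\leq\rho^\theta$ and $|f|\leq\rho^\theta|\dv u|$. Thus $B$ is bounded in $L^\infty(0,T;L^{\ga/\theta})$, uniformly in $j$ and $k$. Since $\ga/\theta>3$, the function $\CA[\chi B]$ is uniformly bounded, and so are $I_3$ and $I_4$.

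We have $(1+\theta)/\ga+1/3<1$. Hence H\"older's and Sobolev's inequalities bound $I_1$ and $I_2$ by
$$
C_{\psi,\chi}\int_0^T\|\rho\|_{L^\ga}\|\rho^\theta\|_{L^{\ga/\theta}}\big(1+\|u\|_{H^1}^2\big)\,dt.
$$
The term with $\BE$ is bounded by \eqref{loc}, since $\CR[\chi B]$ is bounded in $L^\infty(0,T;L^3)$. The term with $B\dv u$ is bounded, and $nB\geq0$. Letting $k\to\infty$ gives $\iint\psi\chi^2\rho_j^{\ga+\theta}\leq C_{\psi,\chi}$.

\smallskip
\noindent\underline{Step 3}. By Step 2 and \eqref{loc}, we may assume that $\BT_j\rightharpoonup\overline\BT$ in $L^s_{loc}(Q)$ for some $s>1$, and that $\BE_j\rightharpoonup\overline\BE$ in $L^{3/2}_{loc}(Q)$. Then $[r,v,\overline\BT]$ solves \eqref{mom}. Fix $k$ and take $B_j=\Theta_k(\sqrt{\rho_j})$. These functions converge to $\overline B=\av{b_k}$ in $C_w([0,T];L^p)$ for all $p<\infty$, and the sources $f_j$ converge weakly in $L^2$. By \eqref{renlim}, the identity \eqref{ident} also holds for the limit functions, with $a\rho^\ga+n$ replaced by $\av{a\rho^\ga+n}$.

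We check that each $I_i$ converges to the corresponding term of the limit identity.
\begin{itemize}
\item For $I_3$ and the first part of $I_2$, note that $\CA[\chi B_j]\to\CA[\chi\overline B]$ uniformly on $Q$.
\item In the second part of $I_2$, the factor $\rho_ju_j$ converges strongly in $L^2(0,T;H^{-1})$. The other factor converges weakly in $L^2(0,T;H^1_0)$.
\item In $I_4$, both $B_j$ and $\CR[\chi B_j]$ converge strongly in $L^2(0,T;H^{-1})$.
\item In the second form of $I_1$, Lemma \ref{lem.comm} shows that the bracket converges weakly in $L^s$ for each $t$, with some $s>6/5$. It is bounded uniformly in $t$, so it converges strongly in $L^2(0,T;H^{-1})$.
\end{itemize}
Subtracting the two identities, we find
$$
\iint\psi\chi^2\cov(a\rho^\ga+n-\kappa w,b_k)=-\lim_{j\to\infty}\iint\psi\chi\,\BE_j:\CR[\chi(B_j-\overline B)].
$$
By \eqref{loc}, $E_j^{4/3}$ is locally equi-integrable. Since $\CR$ is bounded on $L^4$, the right side has absolute value at most
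$$
C\Big(\iint\psi\chi^{4/3}\av{E^{4/3}}\Big)^{3/4}\Big(\iint\psi\chi^4\av{|b_k-\av{b_k}|^4}\Big)^{1/4}.
$$
Now take rescaled cutoffs that concentrate at a Lebesgue point. This gives \eqref{flux}.
\end{proof}

\begin{lemma}\label{lem.n}
Almost everywhere in $Q$, one has $\av n=r$ and $\av{(n-r)^2}\leq\CW$.
\end{lemma}

\begin{proof}
By \eqref{glob}, $\rho_j-n_j=-\la_j^2\Delta\phi_j\to0$ in $\CD'(Q)$, so $\av n=r$. For rational $c$ and integer $k\geq1$, consider the convex Lipschitz function
$$
\Phi(z)=2k\big(\sqrt{k^2+(z-c)^2}-k\big).
$$
Multiply \eqref{cvx} by $\psi$, integrate in time and let $j\to\infty$. This gives $\av{\Phi(n)}\leq\av{\Phi(\rho)}$ a.e. At a fixed point we let $c\to r(t,x)$. We then let $k\to\infty$, so that $\Phi(z)$ increases to $(z-r)^2$.
\end{proof}

\begin{lemma}\label{lem.crude}
The functions $\CP$ and $\CW$ belong to $L^1_{loc}(Q)$. Almost everywhere in $Q$,
\begin{equation}\label{pre}
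\kappa\,\CC\geq a\CP-\CW^{1/2}\CV^{1/2}-C\av{E^{4/3}}^{3/4}\CW^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d_k=\Theta_k(\sqrt\rho)-\Theta_k(\sqrt r)$ and $\CP_k=\av{(\rho^\ga-r^\ga)d_k}$. The quantity $\CP_k$ is finite a.e., and its integrand is nonnegative. Since $z^\ga$ is convex and $\Theta_k(\sqrt z)$ is concave, Jensen's inequality gives
$$
\cov(\rho^\ga,b_k)=\CP_k+\big(\av{\rho^\ga}-r^\ga\big)\big(\Theta_k(\sqrt r)-\av{b_k}\big)\geq\CP_k.
$$
Also $\cov(n,b_k)=\av{(n-r)d_k}$ by Lemma \ref{lem.n}, and $\av{|b_k-\av{b_k}|^4}\leq16\av{d_k^4}$. So \eqref{flux} yields
\begin{equation}\label{prek}
a\CP_k\leq\kappa\cov(w,b_k)+\av{|n-r||d_k|}+C\av{E^{4/3}}^{3/4}\av{d_k^4}^{1/4}.
\end{equation}
We have $|d_k|\leq d$ and $d^{2\ga}\leq|\rho^\ga-r^\ga|$. As $2\ga+1>4$, it follows that
$$
\av{d_k^4}\leq1+\av{|d_k|^{2\ga+1}}\leq1+\CP_k.
$$
Furthermore,
$$
|\cov(w,b_k)|\leq\av{w^2}^{1/2}r^{1/2},\qquad\av{|n-r||d_k|}\leq2\av{n^{4/3}}^{3/4}\av{d_k^4}^{1/4}.
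$$
Inserting these bounds in \eqref{prek} and using Young's inequality, we get
$$
\CP_k\leq C\big(1+r+\av{w^2+n^{4/3}+E^{4/3}}\big).
$$
The right side is locally integrable and independent of $k$. By Fatou's lemma and \eqref{WP}, $\CP$ and $\CW$ are locally integrable.

We return to \eqref{prek}. Lemma \ref{lem.n} gives $\av{|n-r||d_k|}\leq\CW^{1/2}\CV^{1/2}$, and \eqref{WP} gives $\av{d_k^4}\leq\CW$. Letting $k\to\infty$ proves \eqref{pre}.
\end{proof}

It remains to show that the electric field is controlled linearly by the oscillation of the ion density.

\begin{lemma}\label{lem.E}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that
\begin{equation}\label{Ebd}
\av{E+E^{3/2}}\leq\eta\CW+C_\eta\frac{\CV}{r}\qquad\text{a.e.\ on }\{r>0\}.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\R$, define
$$
\Phi_c(z)=e^c\Phi_0(e^{-c}z),\qquad\Phi_0(y)=\int_1^y\Big(\log s+\frac13\log^3s\Big)ds.
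$$
Then $\Phi_c\geq0$ and $z\Phi_c''(z)=1+(\log z-c)^2$. The sequence $\Phi_c(\rho_j)$ is equi-integrable. With $A_j=|\phi_j-c|$, Lemma \ref{lem.cvx} therefore gives
\begin{equation}\label{EA}
\limsup_{j\to\infty}\iint\psi\chi^2(1+A_j^2)E_j\leq\iint\psi\chi^2\av{\Phi_c(\rho)}.
\end{equation}

The sequence $n_j-\rho_j$ need not be bounded in $L^2$, so we truncate it before using \eqref{GN}. Write
$$
n_j-\rho_j=g_j+h_j,\qquad g_j=\max\{-k,\min\{k,n_j-\rho_j\}\}.
$$
Then $\|h_j(t)\|_{L^{q'}}\leq Ck^{1-\ga/q'}$. We estimate $\CR[\chi g_j]$ in $L^2$ and $\CR[\chi h_j]$ in $L^{q'}$. By \eqref{GN} and \eqref{loc}, for any $\delta>0$ and each $t$,
$$
\int\chi^2E_j^{3/2}\leq\delta\int\chi^2g_j^2+\frac9{4\delta}\int\chi^2A_j^2E_j+C_{\chi,c}\big(k^{1-\ga/q'}+\la_j\big).
$$
The functions $g_j^2$ are bounded. By Lemma \ref{lem.n}, their weak limit is at most $\av{(n-\rho)^2}\leq4\CW$. Multiply by $\psi$, integrate in time, and let first $j\to\infty$ and then $k\to\infty$. Using \eqref{EA} and lower semicontinuity, we obtain
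$$
\iint\psi\chi^2\av{E+E^{3/2}}\leq\iint\psi\chi^2\Big\{4\delta\CW+\Big(1+\frac9{4\delta}\Big)\av{\Phi_c(\rho)}\Big\}.
$$
By Lemma \ref{lem.crude}, all the integrands are locally integrable. Hence the inequality holds pointwise a.e., for all rational $c$ and $\delta$ at once. Since $\av{\rho^\ga}<\infty$, the average $\av{\Phi_c(\rho)}$ is continuous in $c$. We may therefore take $c=\log r(t,x)$, which gives
\begin{equation}\label{EPhi}
\av{E+E^{3/2}}\leq4\delta\CW+\Big(1+\frac9{4\delta}\Big)\av{r\Phi_0(\rho/r)}.
\end{equation}

The function $\Phi_0$ is bounded near $0$, vanishes to second order at $1$, and grows like $y\log^3y$. Thus $\Phi_0(y)\leq C(\sqrt y-1)^2\max\{1,y\}^{1/2}$. By \eqref{elem}, for any $\delta'>0$,
$$
r\Phi_0(\rho/r)\leq Cd^2\Big(\frac Mr\Big)^{1/2}\leq\delta'(\rho-r)^2+C_{\delta'}\frac{d^2}{r}.
$$
Insert this in \eqref{EPhi}, and choose first $\delta$ and then $\delta'$ small.
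\end{proof}

\noindent{\it Proof of Proposition \ref{prop.key}}. By \eqref{WP}, $\CP\geq\CW/4-\CV$. Since $\CW$ is finite a.e., \eqref{pre} and Young's inequality give
$$
\kappa\,\CC\geq\frac a8\CW-C\CV-C\av{E^{4/3}}.
$$
Now $E^{4/3}\leq E+E^{3/2}$, so \eqref{key} follows from Lemma \ref{lem.E} with $\eta$ small. By \eqref{key} and \eqref{easy}, $\CW\leq C(|\CC|+r+1)$. The right side is integrable on all of $Q$. \qed

\section{Convergence to the quasi-neutral system}\label{sec4}

\subsection{Renormalization of the limit}

The density $r$ need not be square integrable. As in \cite{F1}, the bound on its oscillations makes up for this.

\begin{lemma}\label{lem.ren}
The pair $[r,v]$ satisfies \eqref{ren}.
\end{lemma}

\begin{proof}
The case $b(z)=z$ follows from \eqref{weak}. Let $b\in C^1[0,\infty)$ be constant on $[L,\infty)$. The bounded function $r_k=\av{\Theta_k(\rho)}$ solves \eqref{renlim}. By \eqref{trunc}, its source $Y_k$ satisfies
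$$
|Y_k|\leq2\big(k^2\av{\mathbf 1_{\{\rho\geq k\}}}\big)^{1/2}\av{w^2}^{1/2}.
$$
Lemma \ref{lem.DL} gives
$$
\pa_tb(r_k)+\dv(b(r_k)v)=\big(b(r_k)-r_kb'(r_k)\big)\dv v+b'(r_k)Y_k.
$$
As $r_k\to r$ a.e., it suffices to show that $b'(r_k)Y_k\to0$ in $L^1$.

Since $\av{\rho^2}<\infty$ a.e.\ in $Q$, we have $Y_k\to0$ a.e. If $k\geq2L$ and $b'(r_k)\neq0$, then $r_k\leq k/2$, and hence
$$
\frac{k^2}{4}\av{\mathbf 1_{\{\rho\geq k\}}}\leq\av{(\Theta_k(\rho)-r_k)^2}\leq\av{(\Theta_k(\rho)-\Theta_k(r))^2}\leq\CW.
$$
Therefore $|b'(r_k)Y_k|\leq C\CW^{1/2}\av{w^2}^{1/2}$. This bound is integrable by Proposition \ref{prop.key}, and dominated convergence completes the proof.
\end{proof}

\subsection{Strong convergence of the density}

\begin{proposition}\label{prop.strong}
One has $\CV=0$ a.e.\ in $Q$, and $\rho_j\to r$ in $C([0,T];L^p(\Omega))$ for all $1\leq p<\ga$.
\end{proposition}

\begin{proof}
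\noindent\underline{Step 1}. Put $R=\sqrt r$, $S=\av{\s\sqrt\rho}$ and $D=R-S$. Then $0\leq D\leq R$, and $D=0$ for $t<0$. Lemma \ref{lem.ren} and \eqref{renlim} with $b(z)=\sqrt z$ give
\begin{equation}\label{RD}
\pa_tR+\dv(Rv)=\tfrac12R\dv v,\qquad\pa_tD+\dv(Dv)=\tfrac12D\dv v-\tfrac12\CC.
\end{equation}
Both $R$ and $D$ are square integrable, and the right sides are integrable. Let $\sigma=D/R\in[0,1]$ on $\{r>0\}$, and $\sigma=0$ elsewhere. By \eqref{easy}, $\CV=2r\sigma$. So \eqref{key} implies
\begin{equation}\label{growth}
-\CC\leq C(1+r)\sigma.
\end{equation}

\noindent\underline{Step 2}. Fix $\vep>0$, and choose $f\in C^1_c(\R)$ with $f(\sigma)=\log(1+\sigma/\vep)$ on $[0,1]$. Define
$$
G(R,D)=\Theta_k(R^2)f(D/R)\quad\text{for }R>0,\qquad G=0\quad\text{for }R\leq0.
$$
This function is $C^1$ on $\R^2$ with bounded gradient, and $|\na G|=O(R)$ as $R\to0^+$. Applying Lemma \ref{lem.DL} to \eqref{RD}, we get
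\begin{equation}\label{Geq}
\pa_tG+\dv(Gv)=\big(\Theta_k(r)-r\Theta_k'(r)\big)f(\sigma)\dv v-\frac{\Theta_k(r)}{2\sqrt r}f'(\sigma)\,\CC.
\end{equation}
The right side is zero where $r=0$.

Since $0\leq\sigma f'(\sigma)\leq1$ and $\Theta_k(r)\leq r$, \eqref{growth} bounds the last term of \eqref{Geq}, with its sign, from above by $C(1+r)\sqrt r$. This is integrable because $\ga>3/2$, and it does not depend on $\vep$ or $k$. For the other term we use \eqref{trunc}, $f(\sigma)\leq\sigma/\vep$ and \eqref{WP}. Its absolute value is at most
$$
\frac{2r\sigma}{\vep}\mathbf 1_{\{r\geq k\}}|\dv v|\leq\frac1\vep\mathbf 1_{\{r\geq k\}}\CW^{1/2}|\dv v|.
$$
For fixed $\vep$, this tends to zero in $L^1(Q)$ as $k\to\infty$.

The function $G(R,D)$ vanishes for $t<0$ and outside $\Omega$. We integrate \eqref{Geq} over $(-1,t)\times\R^3$, then integrate in $t$ and let $k\to\infty$. This yields
$$
\iint r\log\Big(1+\frac\sigma\vep\Big)\leq C,
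$$
with $C$ independent of $\vep$. Letting $\vep\to0$ shows that $r\sigma=0$ a.e. Thus $\CV=0$.

\smallskip
\noindent\underline{Step 3}. Recall that $\sqrt{\rho_j}\to S$ in $C_w([0,T];L^{2\ga})$, and we now know that $S^2=r$ a.e. By \eqref{renlim} and Lemma \ref{lem.DL}, $S\in C([0,T];L^1)$. By interpolation, $S\in C([0,T];L^2)$. Consequently $S(t)^2=r(t)$ and $\|S(t)\|_{L^2}^2=\int\rho_0$ for every $t$.

If $t_j\to t$, then $\sqrt{\rho_j(t_j)}\rightharpoonup S(t)$ in $L^2$. The norms converge by conservation of mass, so the convergence is strong. Hence $\rho_j\to r$ in $C([0,T];L^1)$, and interpolation with \eqref{unif} finishes the proof.
\end{proof}

\subsection{Justification of the limit}

\noindent{\it Proof of Theorem \ref{thm.main}}. Let $t_j\to t$ in $[0,T]$. By Proposition \ref{prop.strong}, Lemma \ref{lem.stat} applies to $\rho_j(t_j)\to r(t)$. As $t_j$ is arbitrary and $r\in C([0,T];L^1)$, we obtain
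$$
\sup_t\big\{\|n_j-r\|_{L^1}+\|E_j\|_{L^1}\big\}\to0.
$$
Together with \eqref{glob} and Proposition \ref{prop.strong}, this proves \eqref{conv}.

By Lemma \ref{lem.flux} and the strong convergence of the density, $\rho_j^\ga\to r^\ga$ in $L^1_{loc}(Q)$. We also have $n_j\to r$ and $\BE_j\to0$ in $L^1(Q)$. In view of \eqref{weak}, the limit of \eqref{mom} is the momentum equation in \eqref{NS}. The renormalized continuity equation is Lemma \ref{lem.ren}. The initial data are attained by \eqref{IDconv} and \eqref{weak}.

It remains to check the energy inequality. By \eqref{IDconv} and Lemma \ref{lem.stat},
$$
\CE_{\la_j}(\rho_{0j},m_{0j})\to\CE_0(\rho_0,m_0).
$$
The same lemma gives $\CF_{\la_j}(\rho_j(t))\to\CF_0(r(t))$ for each $t$, and this convergence is bounded by \eqref{Fbd}. Moreover $\sqrt{\rho_j}u_j\rightharpoonup\sqrt r\,v$ in $L^2(Q)$. Multiply \eqref{energy} by $\psi$, integrate in time, and use weak lower semicontinuity for the remaining terms. This gives \eqref{energy} for $[r,v]$ with $\la=0$. \qed

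\section{Appendix}

\subsection{Known results}

We use two properties of Young measures \cite{B}. The weak $L^1$ limit of an equi-integrable sequence $g(t,x,z_j)$, with $g$ a Carath\'eodory function, is $\av g$. For any such $g\geq0$, one has $\iint\av g\leq\liminf\iint g(t,x,z_j)$.

The first lemma is the usual consequence of the commutator estimate of DiPerna and Lions \cite{DL}; see also \cite[Chapter 6]{NS}.

\begin{lemma}\label{lem.DL}
Let $I$ be a bounded interval and $v\in L^2(I;H^1(\R^3))$. Let $X\in L^2(I\times\R^3;\R^m)$ have bounded support and satisfy $\pa_tX+\dv(X\otimes v)=Y\in L^1(I\times\R^3)$. If $G\in C^1(\R^m)$ has bounded gradient, then
$$
\pa_tG(X)+\dv(G(X)v)=\big(G(X)-X\cdot\na G(X)\big)\dv v+\na G(X)\cdot Y.
$$
If in addition $X\in C_w(\overline I;L^2)$, then $X\in C(\overline I;L^1)$.
\end{lemma}

The second is the div-curl lemma in the form given in \cite{FNP}.

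\begin{lemma}\label{lem.comm}
Suppose that $g_j\rightharpoonup g$ in $L^{p_1}(\R^3)$ and $V_j\rightharpoonup V$ in $L^{p_2}(\R^3;\R^3)$, where $p_1,p_2<\infty$ and $1/p_1+1/p_2=1/s<1$. Then
$$
g_j\CR[V_j]-\CR[g_j]V_j\rightharpoonup g\CR[V]-\CR[g]V\quad\text{in }L^s(\R^3).
$$
\end{lemma}

The third is the existence theorem of \cite{FNP} with a given force; see \cite[Chapter 7]{NS}.

\begin{lemma}\label{lem.FNP}
Assume \eqref{par} and \eqref{ID}, and let $F\in L^\infty(Q;\R^3)$. Consider the first two equations of \eqref{NSP}, with $-\rho\na\phi$ replaced by $\rho F$ and with $u|_{\pa\Omega}=0$. They have a weak solution with $\rho\in C([0,T];L^1)$. Here \eqref{energy} is understood without $\CF_\la$, and with $\int_0^t\!\int\rho u\cdot F$ added on the right.
\end{lemma}

By weak lower semicontinuity, this energy inequality holds for every $t$. In particular $[\rho,\rho u](t)$ satisfies \eqref{ID}, so the solution can be restarted at any time.

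\subsection{Existence for a fixed Debye length}

\noindent{\it Proof of Theorem \ref{thm.ex}}. Here constants may depend on $\la$. Let $\omega_\vep\geq0$ be an even mollifier and $Jg=\omega_\vep*(\mathbf 1_\Omega g)$. For a step $\tau>0$, put $t_i=i\tau$. On each interval $[t_i,t_{i+1}]$ in turn, we apply Lemma \ref{lem.FNP} with
$$
F=-\na J\phi^i,\qquad\phi^i=\phi_\la[J\rho(t_i)].
$$
By the continuity equation and the symmetry of $J$,
\begin{equation}\label{work}
\int_{t_i}^t\!\int\rho u\cdot F=-\int\phi^i\big(J\rho(t)-J\rho(t_i)\big).
\end{equation}

Let $g,\tilde g\in L^\ga$ be nonnegative. The inequality \eqref{concave} remains valid for $\varphi=\phi_\la[\tilde g]$. Using it with $\rho=g$, and then Young's inequality, we find
$$
\CF_\la(\tilde g)\leq\CF_\la(g)+\int\phi_\la[g](\tilde g-g)+\frac1{2\la^2}\|\tilde g-g\|_{H^{-1}}^2.
$$
For $t\in[t_i,t_{i+1}]$, the continuity equation also gives
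$$
\|J\rho(t)-J\rho(t_i)\|_{H^{-1}}^2\leq C_\vep\tau\int_{t_i}^t\!\int\rho|u|^2.
$$
Choose $\tau\leq\vep$ so that $C_\vep\tau\leq\la^2\vep$, and call the resulting solution $[\rho_\vep,u_\vep]$. Summing over the intervals and using \eqref{work}, we obtain \eqref{energy} with $\CF_\la(J\rho_\vep)$ in place of $\CF_\la(\rho)$, and with the extra term $\vep\int_0^t\!\int\rho_\vep|u_\vep|^2$ on the right. Gronwall's inequality and \eqref{Fbd} give the bounds \eqref{unif}.

By \eqref{glob} and elliptic regularity, $\phi_\la[\cdot]$ maps bounded sets of nonnegative $L^\ga$ functions to bounded sets of $W^{2,\ga}$. This space embeds compactly in $W^{1,s}$ for some $s>3$. By uniqueness for the Poisson equation, weak convergence in $L^\ga$ therefore implies strong convergence of the potentials in $W^{1,s}$, and convergence of $\CF_\la$.

Along a subsequence $\vep\to0$ we thus have \eqref{weak}, and
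$$
F_\vep\to-\na\phi_\la[r]\quad\text{in }L^\infty(0,T;L^s_{loc}(\Omega)).
$$
Since $1/\ga+1/s<1$, the forces $\rho_\vep F_\vep$ converge weakly to $-r\na\phi_\la[r]$ in $L^p_{loc}(Q)$ for some $p>1$.

Now repeat the proof of Lemma \ref{lem.flux} without $n$ and $\BE$. The force adds the term $\iint\psi\chi\rho_\vep F_\vep\cdot\CA[\chi B]$ to \eqref{ident}, up to its sign. This term is bounded and converges in the same way as $I_3$. We obtain the local pressure bound and $\cov(a\rho^\ga-\kappa w,b_k)=0$. As in Lemma \ref{lem.crude}, this gives $\kappa\,\CC\geq a\CP$, which implies \eqref{key} by \eqref{WP}.

Lemma \ref{lem.ren} and Proposition \ref{prop.strong} then apply without change. Hence $\rho_\vep\to r$ strongly and $[r,v]$ satisfies \eqref{ren}. The momentum equation and the energy inequality pass to the limit as in the proof of Theorem \ref{thm.main}. So $[r,v,\phi_\la[r]]$ is a weak solution. \qed

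\end{document}
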